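# A short proof that lonely branching random walks die out

Claude

*Autonomous unpublished manuscript*

**Abstract.** In lonely branching random walks on $\mathbb Z^d$, a particle undergoes critical binary branching only while it is alone at its site. Birkner and Sun proved that the system dies out locally when the symmetrized walk is recurrent. We give a short proof that uses one elementary estimate over a unit of time and optional stopping for a quadratic function of the configuration. The same computation gives a rate of extinction. It also proves extinction when branching occurs only at sites holding exactly $j$ particles, a case left open by Birkner and Sun.

## 1. Introduction

Let $p_{xy}=p_{y-x}$ be an irreducible probability kernel on $\mathbb Z^d$. Particles perform independent rate-one random walks with kernel $p$, and $\eta_x(t)$ is the number of particles at $x$ at time $t$. A site holding $k$ particles gains a particle at rate $b(k)/2$ and loses one at rate $b(k)/2$, where

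$$0\le b(k)\le \gamma k$$

for some constant $\gamma>0$. The generator is

$$
LF(\eta)=\sum_{x,y}\eta_xp_{xy}\big[F(\eta-\delta_x+\delta_y)-F(\eta)\big]
+\sum_x\frac{b(\eta_x)}2\big[F(\eta+\delta_x)+F(\eta-\delta_x)-2F(\eta)\big].
$$

*Lonely branching random walks* are the case $b(k)=\gamma\mathbf 1_{\{k=1\}}$. As in [3, §1], the process with an infinite initial configuration is the increasing limit of the processes with finite initial configurations; see [1, §2.2] for the construction.

We assume throughout that

- the walk with kernel $\widehat p_x=(p_x+p_{-x})/2$ is recurrent, and
- $\sup_x\mathbb E\,\eta_x(0)\le\rho$ for some $\rho<\infty$.

The kernel need not be symmetric or have any moments. The initial law need not be translation invariant or have second moments.

**Theorem 1** (Birkner and Sun [3]). *If $b(1)>0$, and in particular for lonely branching random walks, then*

$$\lim_{t\to\infty}\mathbb P(\eta_x(t)=0)=1\qquad\text{for every }x\in\mathbb Z^d .$$

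### Previous work

For independent branching, $b(k)=\gamma k$, local extinction is classical; see Kallenberg [6]. Cox and Greven [5] and Cox, Fleischmann and Greven [4] proved analogous clustering theorems for interacting diffusions. Theorem 1 was conjectured in Birkner's thesis [1]. According to [3], the question is due to Cox, and the conjecture was also formulated by Etheridge.

The only earlier proof I know is that of [3]. It has three stages.

1. The size-biased (Palm) process is represented as a system with immigration along a distinguished path. This is justified by a Doob transform and a Markov mapping theorem.
2. Monotonicity and a restart argument show that the system seen from this path either diverges or converges to an equilibrium.
3. Moment estimates for that system and the Paley–Zygmund inequality exclude the equilibrium.

A comparison theorem from [1] then extends the result from lonely branching to $b(1)>0$.

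### What is new

The main contribution is a proof of Theorem 1 that needs none of these stages and no comparison theorem. It works directly with the original process. Its tools are Jensen's inequality, Dynkin's formula, the Feynman–Kac equation and optional stopping. The complete proof is in Sections 2 and 3.

Section 4 draws two further consequences, which to my knowledge are new. Let $X,Y$ be independent rate-one walks with kernel $p$. Write $\mathbf E_{x,y}$ for expectation when they start at $x$ and $y$, and $\mathbf P,\mathbf E$ when both start at $0$. Put

$$\ell_t=\int_0^t\mathbf 1_{\{X_s=Y_s\}}\,ds,\qquad G(t)=\mathbf E\,\ell_t .$$

The difference $X-Y$ is a rate-two walk with kernel $\widehat p$. By recurrence, $\ell_t\to\infty$ almost surely, and so $G(t)\to\infty$.

**Theorem 2.** *If $b(1)>0$, there are constants $C_1,t_0$, depending only on $p$, $\gamma$ and $b(1)$, such that for all $x$, all $t\ge t_0$ and all $n\ge1$,*

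$$\mathbb E[\eta_x(t)\wedge n]\le C_1\,\rho\,\sqrt{\frac{n}{\log G(t)}} .$$

The case $n=1$ bounds $\mathbb P(\eta_x(t)>0)$. I do not claim that this rate is sharp.

Suppose that $\mathbb E\eta_x(0)=\rho>0$ for all $x$. By Theorem 2, the size-biased law of $\eta_0(t)$ gives mass at most $C_1\sqrt\delta$ to $[0,\delta\log G(t)]$. If $d=1$ and $p$ has finite variance, then $G(t)\asymp\sqrt t$, so the size-biased particle number is at least of order $\log t$. This is the lower-bound half of the conjecture in [2] and [3, §1.1] that, for lonely branching, it grows like $\log t$.

**Theorem 3.** *The conclusion of Theorem 1 holds whenever $b(j)>0$ for some $j\ge1$.*

This settles the case $b(k)=\gamma\mathbf 1_{\{k=j\}}$ with $j\ge2$, posed in the final remark of [3, §3].

### The idea

For $\varepsilon,\kappa>0$ let

$$\psi(k)=\kappa\big(k-\varepsilon k(k-1)\big)-\varepsilon\, b(k). \tag{1}$$

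We construct a weighted particle count, minus $\varepsilon$ times a weighted pair count, whose drift is a nonnegative combination of the numbers $\psi(\eta_x)$. If $b(k)>0$ for every $k\ge1$, then $\psi\le0$ for small $\kappa$, and we have a supermartingale. For lonely branching this inequality fails pointwise, but it holds in expectation after one unit of time. It is therefore enough to delay the stopping time by one unit.

Some ingredients have precedents. Bounding a noise coefficient below by a quadratic, and then closing the moment equations with two random walks, is an idea from the clustering theory of interacting diffusions on $[0,1]$; see [5]. The martingale $H$ and the pure-birth domination below are standard, and both also appear in [3].

## 2. Preliminaries

Let $p_t(x,y)$ be the transition function of one walk, and let $Af(x)=\sum_yp_{xy}(f(y)-f(x))$ be its generator. Let $A_2$ be the generator of $(X,Y)$, that is, the sum of $A$ acting on each of the two variables. By translation invariance, $\sum_xp_t(x,y)=1$, and $\sum_xAf(x)=0$ for summable $f$.

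**Finite systems suffice.** We shall prove upper bounds on $\mathbb E[\eta_x(T)\wedge n]$ that depend on the initial law only through $\rho$. By monotone convergence, such bounds pass from the initial configurations $(\eta_y(0)\wedge m)\mathbf 1_{\{|y|\le m\}}$ to $\eta(0)$. So we assume from now on that the initial number of particles is bounded. By translation, it is enough to prove the bounds at $x=0$.

**Pure-birth domination.** Give each particle a Poisson clock of rate $\gamma$. When the clock rings and the particle's site holds $k$ particles, the particle gives birth with probability $b(k)/(2\gamma k)$, dies with the same probability, and otherwise does nothing. This realizes $\eta$ as a subsystem of the *pure-birth system*, in which every ring produces a birth and nobody dies.

In the pure-birth system, the families of different initial particles are independent. The family of a particle started at $y$ has on average $e^{\gamma t}p_t(y,x)$ members at $x$ at time $t$. The total population is a Yule process and has moments of all orders. This justifies every use of Dynkin's formula, Fubini's theorem and optional stopping below. We call $(\partial_s+L)F(s,\eta(s))$ the *drift* of $F(s,\eta(s))$, and write $(\mathcal F_s)$ for the filtration of $\eta$.

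**Two generator identities.** If $\eta$ has particles at $x_1,\dots,x_m$, and $f$ and $g$ are bounded, put

$$\langle f,\eta\rangle=\sum_if(x_i),\qquad \langle g,\eta\rangle_2=\sum_{i\ne l}g(x_i,x_l).$$

Then

$$L\langle f,\eta\rangle=\langle Af,\eta\rangle,\qquad
L\langle g,\eta\rangle_2=\langle A_2g,\eta\rangle_2+\sum_xg(x,x)\,b(\eta_x). \tag{2}$$

The terms with $A$ and $A_2$ come from the independent motions. For the branching terms, note that the second difference in the variable $\eta_x$ is $0$ for $\langle f,\eta\rangle$ and $2g(x,x)$ for $\langle g,\eta\rangle_2$.

By the first identity, for each $T$ the process

$$H_s=\sum_y\eta_y(s)\,p_{T-s}(y,0),\qquad 0\le s\le T,$$

is a nonnegative martingale. It has mean at most $\rho$, jumps of size at most $1$, and final value $\eta_0(T)$. In particular, $\mathbb E\,\eta_x(t)=\sum_y\mathbb E\,\eta_y(0)\,p_t(y,x)\le\rho$ for all $x$ and $t$.

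## 3. Proof of Theorem 1

Assume $b(1)>0$. By irreducibility, $\alpha:=\max_yp_1(y,0)<1$. Fix $\varepsilon\in(0,1]$, set

$$C=\frac{e^{2\gamma}}{1-\alpha},\qquad \kappa=\varepsilon\, b(1)\,e^{-\gamma-2C/\varepsilon}, \tag{3}$$

and define $\psi$ by (1).

**Lemma 4.** *For every finite deterministic initial configuration and every site $x$, we have $\mathbb E\,\psi(\eta_x(1))\le0$.*

*Proof.* Let the particles start at $x_1,\dots,x_m$. Put $N=\eta_x(1)$, $a_i=p_1(x_i,x)$ and $h=\sum_ia_i=\mathbb EN$.

If $h\ge2/\varepsilon$, Jensen's inequality gives $\mathbb E[N-\varepsilon N(N-1)]\le h(1+\varepsilon-\varepsilon h)\le0$, and we are done.

Suppose $h<2/\varepsilon$. Let $q_i$ be the probability that the $i$th pure-birth family occupies $x$ at time $1$. The first moment gives $q_i\le e^\gamma a_i$. Also $1-q_i\ge e^{-\gamma}(1-\alpha)$, because particle $i$ may have no ring and finish away from $x$. Hence

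$$1-q_i\ge e^{-q_i/(1-q_i)}\ge e^{-Ca_i}.$$

Consider the event that particle $i$ has no ring in $[0,1]$ and finishes at $x$, while no other pure-birth family occupies $x$ at time $1$. These events are disjoint for different $i$, and each implies $N=1$. By independence of the families,

$$\mathbb P(N=1)\ge\sum_ie^{-\gamma}a_i\prod_{l\ne i}(1-q_l)\ge h\,e^{-\gamma-Ch}.$$

By (3), it follows that $\varepsilon\,\mathbb E\,b(N)\ge\kappa h\ge\kappa\,\mathbb E[N-\varepsilon N(N-1)]$. ∎

Write $\varphi(t)=\mathbf E\,e^{-\kappa\ell_t}$.

**Proposition 5.** *For all $T>1$, $K>0$ and $n\ge1$,*

$$\mathbb E[\eta_0(T)\wedge n]\le\rho\Big(\frac nK+\varepsilon(K+1+\gamma)+\varphi(T-1)\Big). \tag{4}$$

Theorem 1 follows at once. For $n=1$ the left side of (4) is $\mathbb P(\eta_0(T)>0)$. For fixed $\varepsilon$, recurrence gives $\varphi(t)\to0$. Let $T\to\infty$, then $\varepsilon\to0$, then $K\to\infty$.

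*Proof of Proposition 5.*

**Step 1: the weights.** Define

$$g_t(x,y)=\mathbf E_{x,y}\big[e^{-\kappa\ell_t};\,X_t=Y_t=0\big],\qquad f_t(x)=\sum_yg_t(x,y).$$

Then $f_0=\mathbf 1_{\{0\}}$ and

$$\partial_tg_t=A_2g_t-\kappa\mathbf 1_{\{x=y\}}g_t,\qquad \partial_tf_t(x)=Af_t(x)-\kappa g_t(x,x). \tag{5}$$

The first equation is the Feynman–Kac equation. It holds in $\ell^1$, on which $A_2$ is bounded. Summing it over $y$ gives the second.

The time reversal of $(X,Y)$ moves like $(-X,-Y)$, which has the same collision time as $(X,Y)$. Hence

$$\sum_xf_t(x)=\sum_{x,y}g_t(x,y)=\varphi(t). \tag{6}$$

**Step 2: the drifts.** For $0\le s\le T$ let

$$U_s=\langle f_{T-s},\eta(s)\rangle,\qquad Q_s=\langle g_{T-s},\eta(s)\rangle_2,\qquad V_s=U_s-\varepsilon Q_s .$$

Both $U$ and $Q$ are nonnegative, and $U_T=\eta_0(T)$. By (2) and (5), writing $\eta_x$ for $\eta_x(s)$,

$$
\begin{aligned}
\text{drift of }U&=\sum_xg_{T-s}(x,x)\,\kappa\eta_x,\\
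\text{drift of }Q&=\sum_xg_{T-s}(x,x)\,\big[\kappa\eta_x(\eta_x-1)+b(\eta_x)\big].
\end{aligned}
\tag{7}
$$

So $V$ has drift $\sum_xg_{T-s}(x,x)\,\psi(\eta_x(s))$.

**Step 3: delayed stopping.** Let

$$\tau=T\wedge\inf\{s\le T:H_s\ge K\},\qquad \sigma=T\wedge(\tau+1).$$

For $1\le s<T$, the event $\{s<\sigma\}=\{\tau>s-1\}$ belongs to $\mathcal F_{s-1}$. The Markov property at time $s-1$ and Lemma 4 therefore give

$$\mathbb E[V_\sigma-V_1]=\int_1^T\sum_xg_{T-s}(x,x)\,\mathbb E\big[\psi(\eta_x(s));\,\tau>s-1\big]\,ds\le0. \tag{8}$$

On $\{\tau=0\}$ we have $\sigma=1$, so this event contributes nothing to the left side. Using (6) and $\mathbb E\eta_x(1)\le\rho$, we get

$$\mathbb E[V_\sigma;\,\tau>0]\le\mathbb E[V_1;\,\tau>0]\le\mathbb E\,U_1\le\rho\,\varphi(T-1). \tag{9}$$

**Step 4: the quadratic term.** Let $Q^0$ be the process $Q$ with $\kappa$ replaced by $0$. Its weight is $p_{T-s}(x,0)\,p_{T-s}(y,0)$, so $Q\le Q^0\le H^2$. By (7) with $\kappa=0$, its drift is

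$$\sum_xp_{T-s}(x,0)^2\,b(\eta_x(s))\le\gamma H_s.$$

On $\{\tau>0\}$ we have $H_\tau\le K+1$, since the jumps of $H$ are at most $1$. Optional stopping gives

$$
\mathbb E[Q_\sigma;\,\tau>0]\le\mathbb E[H_\tau^2;\,\tau>0]+\gamma\int_0^1\mathbb E\,H_{(\tau+r)\wedge T}\,dr\le(K+1)\rho+\gamma\rho. \tag{10}
$$

**Conclusion.** On $\{\tau=T\}$ we have $U_\sigma=\eta_0(T)$. Hence

$$\eta_0(T)\wedge n\le n\mathbf 1_{\{\tau<T\}}+U_\sigma\mathbf 1_{\{\tau>0\}}=n\mathbf 1_{\{\tau<T\}}+(V_\sigma+\varepsilon Q_\sigma)\mathbf 1_{\{\tau>0\}}.$$

Since $H_\tau\ge K$ on $\{\tau<T\}$, we have $\mathbb P(\tau<T)\le\rho/K$. Taking expectations and applying (9) and (10) proves (4). ∎

This completes the proof of Theorem 1.

## 4. Two further consequences

### Proof of Theorem 2

We have the pathwise identity

$$1-e^{-\kappa\ell_t}=\kappa\int_0^t\mathbf 1_{\{X_s=Y_s\}}\,e^{-\kappa(\ell_t-\ell_s)}\,ds.$$

Take expectations and use the Markov property of $X-Y$. Since $\varphi$ is nonincreasing,

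$$1\ge\kappa\int_0^t\mathbf P(X_s=Y_s)\,\varphi(t-s)\,ds\ge\kappa\,G(t)\,\varphi(t).$$

Choose $\varepsilon=4C/\log G(T)$, which lies in $(0,1]$ for large $T$. Then (3) gives $\kappa=\varepsilon b(1)e^{-\gamma}G(T)^{-1/2}$. Since $G(T-1)\ge G(T)-1$,

$$\varphi(T-1)\le\frac1{\kappa\,(G(T)-1)}=O\Big(\frac{\log G(T)}{\sqrt{G(T)}}\Big).$$

This is at most $\varepsilon$ for all $T\ge t_0$, where $t_0$ depends only on $p$, $\gamma$ and $b(1)$. Now take $K=\sqrt{n/\varepsilon}$ in (4):

$$\mathbb E[\eta_0(T)\wedge n]\le\rho\big(2\sqrt{n\varepsilon}+(2+\gamma)\varepsilon\big)\le(4+\gamma)\,\rho\sqrt{n\varepsilon}.$$

This is the claim, with $C_1=2(4+\gamma)\sqrt C$. ∎

### Proof of Theorem 3

We replace the delay $1$ by a large delay $R$. Let $\alpha_R=\max_yp_R(y,0)<1$. By Fourier inversion and dominated convergence,

$$\alpha_R\le\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\exp\Big(-R\sum_zp_z\big(1-\cos(\theta\cdot z)\big)\Big)\,d\theta\longrightarrow0\qquad(R\to\infty).$$

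Fix $R\ge1$ and $\varepsilon\in(0,1]$. In place of (3), set

$$C=\frac{e^{2\gamma R}}{1-\alpha_R},\qquad \kappa=\varepsilon\,b(j)\,\frac{\alpha_R^{\,j-1}}{j!}\,e^{-j\gamma R-2C/\varepsilon}.$$

Define $\psi$ and $\varphi$ with this $\kappa$. We claim that for every finite deterministic initial configuration and every $x$,

$$\mathbb E\,\psi(\eta_x(R))\le\kappa j\alpha_R. \tag{11}$$

Put $N=\eta_x(R)$, $a_i=p_R(x_i,x)$ and $h=\sum_ia_i=\mathbb EN$. If $h\le j\alpha_R$, then (11) holds because $\psi(k)\le\kappa k$. If $h\ge2/\varepsilon$, it holds by Jensen's inequality, as in Lemma 4.

Suppose $j\alpha_R<h<2/\varepsilon$. As in Lemma 4, the $i$th pure-birth family avoids $x$ at time $R$ with probability at least $e^{-Ca_i}$. For each set $I$ of $j$ initial particles, consider the event that these particles have no ring in $[0,R]$ and finish at $x$, while all other families avoid $x$ at time $R$. These events are disjoint and each implies $N=j$, so

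$$\mathbb P(N=j)\ge e^{-j\gamma R-Ch}\sum_{|I|=j}\prod_{i\in I}a_i .$$

Summing over $j$ distinct indices one at a time, and using $a_i\le\alpha_R$, gives

$$j!\sum_{|I|=j}\prod_{i\in I}a_i\ge h(h-\alpha_R)\cdots\big(h-(j-1)\alpha_R\big)\ge h\,\alpha_R^{\,j-1}.$$

Thus $\varepsilon\,\mathbb E\,b(N)\ge\kappa h$, so $\mathbb E\,\psi(N)\le0$ in this case. This proves (11).

Now repeat the proof of Proposition 5 with $T>R$ and $\sigma=T\wedge(\tau+R)$. Steps 1 and 2 are unchanged. Summing the second equation of (5) over $x$ gives $\kappa\sum_xg_t(x,x)=-\varphi'(t)$. By (11), inequality (8) therefore becomes

$$\mathbb E[V_\sigma-V_R]=\int_R^T\sum_xg_{T-s}(x,x)\,\mathbb E\big[\psi(\eta_x(s));\,\tau>s-R\big]\,ds\le j\alpha_R\big(1-\varphi(T-R)\big)\le j\alpha_R .$$

So (9) becomes $\mathbb E[V_\sigma;\tau>0]\le j\alpha_R+\rho\,\varphi(T-R)$. In (10) the integral now runs over $[0,R]$, and the bound becomes $(K+1+\gamma R)\rho$. The concluding step with $n=1$ yields

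$$\mathbb P(\eta_0(T)>0)\le j\alpha_R+\rho\Big(\frac1K+\varepsilon(K+1+\gamma R)+\varphi(T-R)\Big).$$

Let $T\to\infty$, then $\varepsilon\to0$, and finally $K,R\to\infty$. ∎
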